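\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\bar{\mathcal P}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal quantitative ergodicity in a balanced random environment\\ with a finite range of dependence}
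\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random walk in a uniformly elliptic balanced random environment on $\Z^d$, $d\ge2$, assuming only stationarity and a finite range of dependence. We show that the environment viewed from the particle relaxes to equilibrium at the rate $n^{-d/4}$, with Gaussian tails. For its ergodic averages we find the optimal order of the exponent in the deviation probability, for every dimension, time and size of deviation. We also prove the quenched Berry--Esseen bound with the optimal rate $n^{-1/2}$, and the rate $R^{-1}$ for the homogenization of the Dirichlet problem. The tail bounds, the Berry--Esseen rate and the two-dimensional homogenization rate are new even for i.i.d.\ environments.
\end{abstract}

\section{Introduction}

Let $d\ge2$. An \emph{environment} $\omega$ assigns a positive-definite diagonal $d\times d$ matrix $\omega(x)$ to each $x\in\Z^d$. We fix a law $\PP$ on environments, with expectation $\E$, and write $\theta_x\omega=\omega(x+\cdot)$ and
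\[
a(x)=\mathrm{diag}[a_1(x),\dots,a_d(x)]=\omega(x)/\tr\omega(x).
\]
The balanced random walk $(X_n)$ jumps from $x$ to each of $x\pm e_i$ with probability $a_i(x)/2$. Its law and expectation when started at $x$ are $P^x_\omega$ and $E^x_\omega$, and we omit $x$ when $x=0$. The process $\bar\omega^n=\theta_{X_n}\omega$ is the \emph{environment viewed from the particle}.

We write $\B_r(y)$ for the open Euclidean ball, $B_r(y)=\B_r(y)\cap\Z^d$, and omit the center when it is $0$. The outer vertex boundary of $B\subset\Z^d$ is $\partial B$. We put $\nabla_i^2u(x)=u(x+e_i)+u(x-e_i)-2u(x)$ and $|\nabla u|(x)=\max_{|e|=1}|u(x+e)-u(x)|$.

\medskip\noindent\textbf{Our standing assumptions} are those of Guo, Peterson and Tran \cite{GPT}.
\begin{enumerate}
\item[(A1)] $\PP$ is shift invariant, and for some $\Delta\ge1$ the restrictions of $\omega$ to any two sets at $\ell^1$-distance at least $\Delta$ are independent.
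\item[(A2)] $a_i(x)\ge2\kappa$ for all $i$ and $x$, for some $\kappa>0$.
\item[(A3)] The observable $\psi$ is a bounded measurable function of $\omega|_{B_\Delta}$.
\end{enumerate}
Positive constants $c,C$ depend only on $(d,\kappa,\Delta)$, and on the exponent $\sigma$ when one is present.

Lawler \cite{La} proved that $(\bar\omega^n)$ has an ergodic invariant law $\Q$ equivalent to $\PP$, and that the walk satisfies a quenched central limit theorem with covariance $\bar a=E_\Q[a(0)]$. The main theorem of \cite{GPT} makes this ergodicity quantitative.

\begin{theorem}[{\cite[Theorem 1.2]{GPT}}]\label{thm:GPT}
For every $p\in(0,d)$ there are $\alpha_0,c,C>0$, depending also on $p$, such that for every stopping time $T$,
\[
\PP\Big(\Big|\frac1nE_\omega\sum_{i<T\wedge n}\big(\psi(\bar\omega^i)-E_\Q\psi\big)\Big|>C\|\psi\|_\infty n^{-\alpha_0}\Big)\le Ce^{-cn^{p/2}}.
\]
\end{theorem}

The exponent $\alpha_0$ is small and not explicit. Our purpose is to obtain the optimal estimate under the same assumptions.

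\subsection{Main results}

The first result needs no averaging in time.

\begin{theorem}\label{thm:fixed}
Assume (A1), (A2), (A3). For all $n\ge1$ and $\ep>0$,
\[
\PP\big(|E_\omega\psi(\bar\omega^n)-E_\Q\psi|>\ep\|\psi\|_\infty\big)\le C\exp(-c\,\ep^2n^{d/2}).
\]
\end{theorem}

For ergodic averages the answer depends on the dimension. Put
\[
I_d(\ep)=\begin{cases}\ep^2,&d=2,3,\\ \ep^2/\log(2+1/\ep),&d=4,\\ \ep^{d/2},&d\ge5.\end{cases}
\]

\begin{theorem}\label{thm:avg}
Assume (A1), (A2), (A3). For all $n\ge1$ and $\ep>0$,
\begin{equation}\label{eq:avg}
\PP\Big(\Big|\frac1n\sum_{i<n}E_\omega\psi(\bar\omega^i)-E_\Q\psi\Big|>\ep\|\psi\|_\infty\Big)\le C\exp\big(-c\,n^{d/2}I_d(\ep)\big).
\end{equation}
The same bound holds with $\sup_T\big|\frac1nE_\omega\sum_{i<T\wedge n}(\psi(\bar\omega^i)-E_\Q\psi)\big|$ on the left, the supremum being over all stopping times, provided that for $d\ge4$ the right side is multiplied by $n^{d+1}$.
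\end{theorem}

Thus the error in \eqref{eq:avg} has order
\[
\nu(n)=n^{-1/2},\quad n^{-3/4},\quad n^{-1}\sqrt{\log n},\quad n^{-1}\qquad\text{for } d=2,\ 3,\ 4,\ \text{and } d\ge5,
\]
respectively. Theorem~\ref{thm:fixed} and \eqref{eq:avg} are sharp in the whole range.

\begin{proposition}\label{prop:sharp}
For every $d\ge2$ there are an i.i.d.\ environment and an observable satisfying (A1), (A2), (A3) such that, for all $n\ge1$ and $0<\ep\le c$, the probabilities in Theorem~\ref{thm:fixed} and in \eqref{eq:avg} are at least $c\exp(-C\ep^2n^{d/2})$ and $c\exp(-Cn^{d/2}I_d(\ep))$, respectively.
\end{proposition}

\begin{remark}
For i.i.d.\ environments, Guo and Tran proved the decay $t^{-d/4}$ in moments when $d\ge3$, in continuous time \cite{GT1}. They also obtained the rate $\nu(n)$, with tails $\exp(-c\lambda^p)$, $p<2d/(3d+2)$, for a deviation of size $\lambda\nu(n)$ \cite{GT2}. Their proofs use an Efron--Stein inequality, which is not among the assumptions here. Theorem~\ref{thm:avg} gives the tails $\exp(-c\lambda^2)$ for $d\le4$ and $\exp(-c\lambda^{d/2})$ for $d\ge5$.
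\end{remark}

Next, let $\Phi$ be the standard normal distribution function, and put
\[
\mathsf d_n=\sup_{|\ell|=1}\ \sup_{b\in\R}\Big|P_\omega\big(X_n\cdot\ell\le b\sqrt{n\,\ell^T\bar a\ell}\big)-\Phi(b)\Big|.
\]

\begin{theorem}\label{thm:BE}
Assume (A1), (A2), and let $\sigma\in(1,2)$. There are random variables $\mathscr Y_n\ge0$ with $\E\exp(\mathscr Y_n^\sigma)\le2$ such that
\[
cn^{-1/2}\le\mathsf d_n\le Cn^{-1/2}(1+n^{-\gamma}\mathscr Y_n),
\]
where $\gamma=0$ if $d=2$, and $\gamma=\gamma(d,\kappa,\Delta,\sigma)>0$ if $d\ge3$. In particular, if $d\ge3$, then $\limsup_n\sqrt n\,\mathsf d_n\le C$ almost surely.
\end{theorem}

The earlier rates were a small power of $n$ under (A1) \cite{GPT}, and $\nu(n)^{1/5}$, hence at best $n^{-1/5}$, for i.i.d.\ environments \cite{GT2}.

Finally, let $\zeta$ satisfy (A3) with $\|\zeta\|_\infty\le1$, and consider the Dirichlet problems
\begin{equation}\label{eq:dirichlet}
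\begin{cases}\frac12\sum_ia_i\nabla^2_iu=R^{-2}f(\frac xR)\zeta(\theta_x\omega)&\text{in }B_R,\\ u=g(\frac x{|x|})&\text{on }\partial B_R,\end{cases}
\qquad
\begin{cases}\frac12\tr(\bar aD^2\bar u)=fE_\Q\zeta&\text{in }\B_1,\\ \bar u=g&\text{on }\partial\B_1.\end{cases}
\end{equation}
These are the elliptic problems of \cite{GPT}, after division by $\tr\omega$. Let $J_d=I_d$ for $d\neq4$, and $J_4(\ep)=\ep^2/\log^2(2+1/\ep)$.

\begin{theorem}\label{thm:dir}
Assume (A1), (A2), and $\|f\|_{C^{0,1}(\bar\B_1)}+\|\bar u\|_{C^{2,1}(\bar\B_1)}\le1$. For $R\ge1$ and $\ep\ge1/R$,
\[
\PP\Big(\max_{x\in B_R}|u(x)-\bar u(x/R)|>C\ep\Big)\le C\exp\big(-cR^dJ_d(\ep)\big).
\]
In particular, the error is of order $R^{-1}$ in every dimension $d\ge2$.
\end{theorem}

For i.i.d.\ environments, \cite{GT2} gives the rate $R^{-1}$ for $d\ge3$ and $R^{-1}(\log R)^{2+\ep}$ for $d=2$, and leaves the optimal two-dimensional rate open. The discretization of the boundary already produces an error of order $R^{-1}$. Guo, Sprekeler and Tran \cite{GST} obtain faster rates for i.i.d.\ environments in $d\ge3$ with prepared boundary data. They use a reflection symmetry that (A1) does not provide.

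In the continuum, algebraic rates under a finite range of dependence are due to Armstrong and Smart \cite{AS}, and optimal corrector bounds for product measures are due to Armstrong and Lin \cite{AL}. Armstrong, Fehrman and Lin \cite{AFL} prove algebraic rates for the heat kernel and the invariant measure, and leave optimal rates under a finite range of dependence to a future renormalization argument. Huang and Ma \cite{HM} prove algebraic rates without uniform ellipticity.

Our method is modeled on the divergence form theory of Armstrong, Kuusi and Mourrat \cite{AKM} and, more closely, on the semigroup approach of Gloria and Otto \cite{GO}. We compare the walk with its homogenized limit over mesoscopic times, as in the argument of Berger used in \cite{GPT}. The covering argument of Section~\ref{sec:sparse} combines the Krylov--Safonov iteration with the perturbation idea of Caffarelli \cite{Ca}. A different reverse H\"older inequality for a coarse-grained Green function appears in \cite{HM}.

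The paper is organized as follows. In Section~\ref{sec:decay} we expand the semigroup of the walk into homogenized evolutions of errors made at dyadic times. The error at time $t$ is nearly local at scale $\sqrt t$. By Theorem~\ref{thm:GPT}, it is smaller than the solution itself by a power of $t$. Summing these errors gives the rate $n^{-d/4}$ with stretched exponential tails. In Section~\ref{sec:gauss} we upgrade the tails to Gaussian ones by showing that the walk spends little time in sparse sets. Section~\ref{sec:rwre} contains the proofs of Theorems~\ref{thm:avg} and~\ref{thm:BE} and of Proposition~\ref{prop:sharp}. Section~\ref{sec:dir} treats the Dirichlet problem.

\section{Optimal decay for the environment viewed from the particle}\label{sec:decay}

From now on we normalize $\|\psi\|_\infty\le1$ and $E_\Q\psi=0$, and write $\psi(x)=\psi(\theta_x\omega)$. The functions $a_i-\bar a_i$ are examples. A random field $Z$ has \emph{range} $r$ if each $Z(x)$ is a function of $\omega|_{B_r(x)}$. It is \emph{local} if it has range $\Delta$. Let
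\[
\cP u=u+\tfrac12\sum_ia_i\nabla_i^2u,\qquad \bP u=u+\tfrac12\sum_i\bar a_i\nabla_i^2u .
\]
Thus $\cP^tu(x)=E^x_\omega u(X_t)$. The operator $\bP^t$, which also acts on functions on $\R^d$, is convolution with a kernel $\bar p_t(x)\le C(1+t)^{-d/2}e^{-c|x|^2/(1+t)}$.

\subsection{Preliminary estimates}

We first record estimates that hold in every environment satisfying (A2). The walk is a martingale, so Azuma's inequality gives
\begin{equation}\label{eq:azuma}
P_\omega^x\big(\max_{k\le t}|X_k-x|\ge r\big)\le Ce^{-cr^2/t}.
\end{equation}
This also holds if some steps are made according to $\bP$. The discrete Alexandrov--Bakelman--Pucci inequality \cite[Section 2.1]{GPT} states that, for $\rho\ge1$ and the exit time $\tau$ from $B_\rho(y)$,
\begin{equation}\label{eq:abp}
E^x_\omega\sum_{k<\tau}|F(X_k)|\le C\rho\|F\|_{\ell^d(B_\rho(y))}.
\end{equation}

We also use the parabolic H\"older and Harnack inequalities of Kuo and Trudinger \cite{KT} for uniformly elliptic balanced difference operators. Since our walk has period two, we apply them to $\cP^2$ on a parity class. This chain has centered steps, and every step $e+e'$ with $|e|=|e'|=1$, including $0$, has probability at least $\kappa^2$. We need the following two consequences. There is $\beta=\beta(d,\kappa)\in(0,1)$ such that
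\begin{equation}\label{eq:holder}
|\cP^tF(x)-\cP^tF(y)|\le C(|x-y|/\sqrt t)^\beta\|F\|_\infty\qquad\text{if $|x-y|_1$ is even.}
\end{equation}
If $F\ge0$, $n\ge C$, $|x-y|\le11\sqrt n$, $n/2\le s\le2n$ and $3n\le s'\le4n$, then
\begin{equation}\label{eq:harnack}
\cP^sF(x)\le C\cP^{s'}F(y)\qquad\text{if $|x-y|_1+s'-s$ is even.}
\end{equation}
(When $s'-s$ is odd, use $\cP^{s'}F(y)\ge\kappa\cP^{s'-1}F(y+e_1)$ first.)

For $F\ge0$ define
\[
\mu_n^x(F)=\frac1n\sum_{k\ge0}e^{-k/n}\cP^kF(x),\qquad
\cM_nF(x)=\max_{|y-x|\le\sqrt n,\ n/2\le s\le2n}\cP^sF(y).
\]
We regard $\mu_n^x$ as a measure on $\R^d$ carried by $\Z^d$.

\begin{lemma}\label{lem:occ}
Let $R=\sqrt n\ge1$ and $F\ge0$.
\begin{enumerate}[(a)]
\item $\mu^x_n(B_{5R}(z))\le Ce^{-c|x-z|/R}$.
\item $\cM_nF(x)\le C\mu_n^{x'}(F)$ whenever $|x'-x|\le10R$.
\item Let $1\le\rho\le R$, let $F$ vanish outside $B_\rho(y)$, and let $\tau$ be the exit time from $B_{5\rho}(y)$. Then
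\[
\mu_n^x(F)\le C\rho^{-2}\mu_n^x(B_{5\rho}(y))\max_{w\in S}E^w_\omega\sum_{k<\tau}F(X_k)
\]
with $S=B_{4\rho}(y)$. If $x\notin B_{4\rho}(y)$, we may take $S=B_{4\rho}(y)\setminus B_{3\rho}(y)$.
\item $\cM_nF(x)^d\le CR^{-d}\sum_ye^{-c|y-x|/R}F(y)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:azuma}. For (b), sum \eqref{eq:harnack} over $s'$; for bounded $n$, use (A2).

For (c), consider the successive excursions that start on entering $B_{4\rho}(y)$ and end on leaving $B_{5\rho}(y)$. Let $T_i$ be their starting times and $q_i=n^{-1}E^x_\omega e^{-T_i/n}$. The $i$th excursion contributes at most $q_i$ times the displayed maximum to $\mu_n^x(F)$. By Kolmogorov's inequality, it lasts more than $\rho^2/2$ steps with conditional probability at least $1/2$. It therefore contributes at least $c\rho^2q_i$ to $\mu_n^x(B_{5\rho}(y))$. Summing over $i$ proves (c).

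The balls $B_R(z)$ with $z\in(R/\sqrt d)\Z^d$ cover $\Z^d$. By (a), (b), (c) and \eqref{eq:abp},
\[
\cM_nF(x)\le C\sum_ze^{-c|x-z|/R}R^{-1}\|F\|_{\ell^d(B_R(z))}.
\]
Jensen's inequality gives (d).
\end{proof}

By (d) and Minkowski's inequality, every random field $G$ satisfies
\begin{equation}\label{eq:Mq}
\big\|(\cM_n[G^2](x))^{1/2}\big\|_{L^q(\PP)}\le C\sup_y\|G(y)\|_{L^q(\PP)},\qquad q\ge2d.
\end{equation}

For $\sigma\in(1,2]$ and $p$ an even integer or $\infty$, put
\[
[Z]_{\sigma,p}=\sup_{1\le q\le p}q^{-1/\sigma}\|Z\|_{L^q(\PP)},\qquad [Z]_\sigma=[Z]_{\sigma,\infty}.
\]
Up to constants, $[Z]_\sigma\le1$ is equivalent to $\E\exp(|Z|^\sigma)\le2$.

\begin{lemma}\label{lem:norm}
Let $r\ge1$.
\begin{enumerate}[(a)]
\item If $[Z_i]_\sigma\le1$ for $i\le N$, then $\max_i|Z_i|\le C\log^{1/\sigma}(2N)+Z$ with $[Z]_\sigma\le C$.
\item If $Z$ has range $r$, then $\big[\sum_x(Z(x)-\E Z(x))\big]_{\sigma,p}\le Cr^{d/2}\big(\sum_x[Z(x)]_{\sigma,p}^2\big)^{1/2}$.
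\item If $Z$ has range $r$ and $\E e^{Z(x)}\le e^b$ for all $x$, then for finite $S$ and $\lambda>0$,
\[
\PP\Big(\sum_{x\in S}Z(x)>b\,\#S+Cr^d\lambda\Big)\le e^{-\lambda}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a union bound. For (b) and (c), split $\Z^d$ into the $M\le Cr^d$ residue classes modulo $\lceil2r+\Delta\rceil$. Within each class the $Z(x)$ are independent. H\"older's inequality gives $\E\exp(M^{-1}\sum_SZ)\le e^{b\#S/M}$, which implies (c).

By Cauchy--Schwarz, it suffices to prove (b) for one class, without the factor $r^{d/2}$. After symmetrization, the even moments of the sum up to order $p$ are bounded by those of $C\sum_x[Z(x)]_{\sigma,p}\xi_x$. Here the $\xi_x$ are independent and symmetric, with $\PP(|\xi_x|>t)=e^{-t^\sigma}$. The claim follows from $\log\E e^{\lambda\xi_x}\le C(\lambda^2+|\lambda|^{\sigma/(\sigma-1)})$ and $\sigma/(\sigma-1)\ge2$.
\end{proof}

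\subsection{A multiscale expansion}

In the rest of this section $\sigma\in(1,2)$ is fixed, and $[\,\cdot\,]=[\,\cdot\,]_\sigma$. We call $1,2,4,\dots$ \emph{dyadic}. For $t\ge2$, let $t'$ be the largest dyadic number smaller than $t$. Put
\[
\cE_1=\cP,\qquad\cE_t=\cP^t-\bP^{t-t'}\cP^{t'},\qquad\cD_n=\{t<n:\ t\text{ dyadic}\}\cup\{n\}.
\]
Telescoping gives
\begin{equation}\label{eq:expansion}
\cP^n=\sum_{t\in\cD_n}\bP^{n-t}\cE_t .
\end{equation}
For $t\ge3$, let $t_-=t'/2\in[t/4,t/2)$. Then
\begin{equation}\label{eq:factor}
\cE_t=K_t\cP^{t_-},\qquad\text{where }K_t=(\cP^{t-t'}-\bP^{t-t'})\cP^{t_-}.
\end{equation}
The operator $K_t$ annihilates constants. We show that its kernel is small in $\ell^1$. Define
\[
\Theta_t(x)=\sum_y|K_t(x,y)|\le2,\qquad\Xi_m(x)=\Big|\frac1m\sum_{j<m}\cP^ja(x)-\bar a\Big|.
\]

\begin{lemma}\label{lem:TV}
For $t\ge3$ and $1\le m\le t$,
\[
\Theta_t(x)\le C\eta^{\beta/4},\qquad\text{where }\eta=\sqrt{m/t}+\frac mt\sum_{0\le j<t/m}\cP^{jm}\Xi_m(x).
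\]
\end{lemma}

\begin{proof}
We may assume $\eta\le1$. Let $\|F\|_\infty\le1$, $s=t-t'$ and $\rho=\eta^{1/4}$. The measures $\cP^s(x,\cdot)$ and $\bP^s(x,\cdot)$ live on the same parity class. On that class $\cP^{t_-}F$ is H\"older continuous by \eqref{eq:holder}. Extend it from the class to $\R^d$, keeping the H\"older constant and the supremum norm, and mollify at scale $\rho\sqrt t$. We obtain $g$ with $|g-\cP^{t_-}F|\le C\rho^\beta$ on the class and $\|D^jg\|_\infty\le C(\rho\sqrt t)^{-j}$ for $j=2,3$.

Under $P^y_\omega$, the increment $X_m-y$ has mean zero, covariance $\sum_{j<m}\cP^ja(y)$, and third absolute moment at most $Cm^{3/2}$. Hence for smooth $\phi$,
\[
|(\cP^m-\bP^m)\phi|\le Cm\,\Xi_m\|D^2\phi\|_\infty+Cm^{3/2}\|D^3\phi\|_\infty .
\]
Write $s=Jm+i$ with $0\le i<m$, and use
\[
\cP^s-\bP^s=\sum_{j<J}\cP^{jm}(\cP^m-\bP^m)\bP^{s-(j+1)m}+\cP^{Jm}(\cP^i-\bP^i).
\]
The operator $\bP$ preserves bounds on derivatives, and $|(\cP^i-\bP^i)g|\le Cm\|D^2g\|_\infty$. So $|(\cP^s-\bP^s)g(x)|\le C\rho^{-3}\eta=C\rho$, and $|K_tF(x)|\le C\rho^\beta$.
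\end{proof}

\begin{lemma}\label{lem:step}
There is $\alpha=\alpha(d,\kappa,\Delta,\sigma)\in(0,1/10)$ with the following property. Let $t\ge3$ and $x\in\Z^d$. Suppose that a random field $G$ satisfies $|G(y)|\le e^{3|y-x|/\sqrt t}$ and $[G(y)]\le Ae^{3|y-x|/\sqrt t}$ for all $y$. Then
\[
[K_tG(x)]\le Ct^{-3\alpha}(A+t^{-d/4}).
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and \eqref{eq:azuma},
\[
|K_tG(x)|\le C\Theta_t(x)^{1/2}G^*,\qquad G^*=\max_{|y-x|\le t}e^{-3|y-x|/\sqrt t}|G(y)|.
\]
We have $G^*\le1$, and $[G^*]\le CA\log t$ by Lemma~\ref{lem:norm}(a).

Choose $\delta>0$ such that $\gamma_0:=d(1-\delta)^2/(2\sigma)>d/4$. Apply Theorem~\ref{thm:GPT} to the $a_i$, with $p=d(1-\delta)$ and $m=\lceil t^{1-\delta}\rceil$. Outside an event $\Omega_t$ of probability at most $Ct^d\exp(-ct^{\sigma\gamma_0})$, we have $\Xi_m\le Cm^{-\alpha_0}$ on $B_{t+1}(x)$. Then $\Theta_t(x)\le Ct^{-c}$ by Lemma~\ref{lem:TV}. Since $[\one_{\Omega_t}]\le Ct^{-\gamma_0}$, we get $[K_tG(x)]\le Ct^{-c}A\log t+Ct^{-\gamma_0}$.
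\end{proof}

We call a deterministic positive function $W$ a \emph{$t$-weight} if $W(y)\le e^{2|x-y|/\sqrt t}W(x)$ for all $x,y$. It is then an $s$-weight for every $s\le t$, and $\cP^sW+\bP^sW\le CW$ by \eqref{eq:azuma}. We write $\langle\cdot,\cdot\rangle$ for the inner product of $\ell^2(\Z^d)$.

\begin{lemma}\label{lem:average}
Let $W$ be a $t$-weight and $F$ a local field with $|F|\le W$. Suppose that $[\cE_tF(x)]\le AW(x)$ for all $x$, where $A\ge t^{-d}$. Then for deterministic, finitely supported $g$,
\[
[\langle g,\cE_tF-\E\cE_tF\rangle]\le CAt^{d/4+\alpha}\|gW\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
Let $r=t^{1/2+2\alpha/d}$. The quantity $\cE_tF(x)$ is a signed sum of at most two expectations over paths of length $t$. Restricting them to paths that stay in $B_r(x)$ gives a field $Z$ of range $Cr$. The difference $\cE_tF-Z$ has range $Ct$. By \eqref{eq:azuma}, it is bounded by $Ce^{-cr^2/t}W\le Ct^{-3d}W$. Apply Lemma~\ref{lem:norm}(b) to the two parts.
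\end{proof}

We will use the following form of Gronwall's inequality three times. For finite $M_n\ge0$,
\begin{equation}\label{eq:gronwall}
M_n\le C+C\sum_{t\in\cD_n,\ t\ge3}t^{-2\alpha}M_{t_-}\quad(n\le N)\qquad\Longrightarrow\qquad\max_{n\le N}M_n\le C'.
\end{equation}
Indeed, $t_-$ is dyadic and smaller than $t$, and $t^{-2\alpha}$ is summable over dyadic $t$. This gives the bound first for dyadic $n$ and then for all $n$. In the applications, the terms $t\le2$ of \eqref{eq:expansion} are handled with the trivial bound on $\cE_t$, and we set $M_{t_-}=0$ for them.

Put $u_n=\cP^n\psi$ and $w_t=\cE_t\psi$. These fields are stationary, and $u_n(0)=E_\omega\psi(\bar\omega^n)$.

\begin{proposition}\label{prop:decay}
For $n\ge1$ we have $[u_n(0)]\le Cn^{-d/4}$ and $[w_n(0)]+|\E u_n(0)|\le Cn^{-d/4-3\alpha}$.
\end{proposition}

\begin{proof}
Let $M_n=n^{d/4}[u_n(0)-\E u_n(0)]$. Since $w_t=K_t(u_{t_-}-\E u_{t_-})$, Lemma~\ref{lem:step} gives
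\[
[w_t(0)]\le Ct^{-d/4-3\alpha}(1+M_{t_-}).
\]
It follows that, for $t\in\cD_n$,
\[
[\bP^{n-t}(w_t-\E w_t)(0)]\le Cn^{-d/4}t^{-2\alpha}(1+M_{t_-}).
\]
For $t\le n/2$ this is Lemma~\ref{lem:average} with $\|\bar p_{n-t}\|_{\ell^2}\le Cn^{-d/4}$. For $t>n/2$ it is the triangle inequality. Now \eqref{eq:expansion} and \eqref{eq:gronwall} give $M_n\le C$, and the bound on $w_t$ follows.

In particular, $u_n(0)-\E u_n(0)$ tends to zero in $\PP$-probability, hence in $\Q$-probability. It is bounded, and $E_\Q u_n(0)=0$ by invariance. So $\E u_n(0)\to0$. Put $m_t=\E w_t(0)$. By \eqref{eq:expansion}, $\E u_n(0)=\sum_{t\in\cD_n}m_t$, and therefore $\sum_km_{2^k}=0$. Thus
\[
\E u_n(0)=m_n-\sum_{2^k\ge n}m_{2^k}=O(n^{-d/4-3\alpha}).\qedhere
\]
\end{proof}

\subsection{Observables with a slowly varying amplitude}

\begin{proposition}\label{prop:lip}
Let $W$ be an $n$-weight, and let $h$ be deterministic with $|\nabla h|\le W$. Then
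\[
[\cP^n[h\psi](x)]\le C\big(n^{-d/4}|h(x)|+W(x)\big).
\]
\end{proposition}

\begin{proof}
Put $G_t=\cP^t[h\psi]-hu_t$. Let $M_n$ be the supremum of $[G_n(x)]/W(x)$ over all $x,h,W$ as in the statement. By Proposition~\ref{prop:decay}, it suffices to bound $M_n$. For $t\le n$,
\begin{equation}\label{eq:hinc}
|h(y)-h(x)|\le C\sqrt t\,e^{3|y-x|/\sqrt t}W(x).
\end{equation}
Hence $|G_t|+|\bP^th-h|\le C\sqrt t\,W$, and $M_n<\infty$. By \eqref{eq:expansion},
\begin{equation}\label{eq:Gn}
G_n(x)=\sum_{t\in\cD_n}\bP^{n-t}\big[\cE_t[h\psi]-hw_t\big](x)+\sum_{t\in\cD_n}\bP^{n-t}\big[(h-h(x))w_t\big](x).
\end{equation}

For the first sum, \eqref{eq:factor} gives
\[
\cE_t[h\psi](y)-h(y)w_t(y)=K_tG_{t_-}(y)+K_t[(h-h(y))u_{t_-}](y).
\]
By Lemma~\ref{lem:step}, \eqref{eq:hinc} and Proposition~\ref{prop:decay}, this has norm at most $Ct^{-3\alpha}(M_{t_-}+t^{1/2-d/4})W(y)$. Since $d\ge2$, the first sum has norm at most $CW(x)\sum_tt^{-3\alpha}(1+M_{t_-})$.

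For the second sum, let $g=\bar p_{n-t}(x-\cdot)(h-h(x))$. Then $\|g\|_{\ell^1}\le C\sqrt n\,W(x)$, and $\|g\|_{\ell^2}\le Cn^{1/2-d/4}W(x)$ if $t\le n/2$. As in the previous proof, the centered $t$th term has norm at most $Ct^{-2\alpha}W(x)$. The expectation of the second sum equals
\[
\E u_n(0)\,(\bP^nh-h)(x)-\sum_{t\in\cD_n}m_t\,\bP^{n-t}(\bP^th-h)(x).
\]
Its absolute value is at most $CW(x)\sum_{t\in\cD_n}t^{1/2-d/4-3\alpha}\le CW(x)$. Now apply \eqref{eq:gronwall}.
\end{proof}

\section{Gaussian tails}\label{sec:gauss}

This section proves the following strengthening of Theorem~\ref{thm:fixed}, which is the case $h\equiv1$.

\begin{theorem}\label{thm:master}
Let $\ep>0$, and let $h$ be deterministic with $|h|\le1$ and $|\nabla h|\le\ep$. Then for $n\ge1$,
\[
\PP\Big(\max_{|y|\le\sqrt n,\ n\le s\le2n}|\cP^s[h\psi](y)|>C\ep\Big)\le C\exp(-c\ep^2n^{d/2}).
\]
\end{theorem}

We will run the semigroup up to the time $t\approx\ep^{-4/d}$, when the solution typically has size $\ep$. There are about $\ep^2n^{d/2}$ nearly independent blocks of side $\sqrt t$ in $B_{\sqrt n}$. We must show that the exceptional blocks contribute little to the remaining evolution. The exponent $1/d$ for the volume in \eqref{eq:abp} is too small for this, so we first improve it.

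\subsection{Time spent in sparse sets}\label{sec:sparse}

For $A\subset\Z^d$ let $A^r=\bigcup_{y\in A}\B_r(y)$. We write $|U|$ for the Lebesgue measure of $U\subset\R^d$. The next statement is deterministic.

\begin{proposition}\label{prop:sparse}
There is $\delta=\delta(d,\kappa)\in(0,1)$ with the following property. Let $1\le m\le\delta r$, $r\le R=\sqrt n$ and $z\in\R^d$. Put $\cB=\{y\in B_{2R}(z):\Xi_m(y)>\delta\}$. Then for $A\subset B_R(z)$ and $|x-z|\ge2R$,
\[
\mu_n^x(A)\le C\Big(\frac{|A^r|+\#\cB}{R^d}\Big)^{3/4}\mu_n^x(B_{2R}(z)).
\]
\end{proposition}

\begin{proof}
Let $\gamma\in(0,100^{-d})$ be chosen below, and put $\delta=\gamma^{2d}$. Until $\gamma$ is fixed, constants do not depend on it. Call a set \emph{thick} if it is a union of open balls of radius $r$. Write $\mu=\mu_n^x$.

\medskip\noindent\textbf{Step 1.} Let $U$ be thick, $\rho\ge10r$ and $\B_{5\rho}(y)\subset\B_{2R}(z)$. Suppose that
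\begin{equation}\label{eq:lowdensity}
|U\cap\B_{11\rho}(y)|\le\gamma|\B_{11\rho}|,\qquad\#(\cB\cap\B_{11\rho}(y))\le\delta\rho^d.
\end{equation}
We claim that
\begin{equation}\label{eq:localocc}
\mu(U\cap\B_\rho(y))\le C\gamma\,\mu(\B_{5\rho}(y)).
\end{equation}
We take $y=0$ to shorten the notation. Let $S=U\cap\B_{\rho+2r}$. Fix a smooth $\chi\ge0$, supported in $\B_3$, with $\chi\ge1/|\B_1|$ on $\B_2$. Put $f=r^{-d}\chi(\cdot/r)*\one_S$. Then $f\ge1$ on $U\cap\B_\rho$ by thickness. Also $f$ is supported in $\B_{3\rho/2}$, and $\int f\le C\gamma\rho^d$.

Let $\Gamma$ be the fundamental solution of $-\frac12\tr(\bar aD^2\cdot)$ and put $v=\Gamma*f$. Since $|D\Gamma(w)|\le C|w|^{1-d}$, the oscillation of $v$ on $\B_{7\rho}\setminus\B_{2\rho}$ is at most $C\gamma\rho^2$. Define
\[
H(w)=r^{-d}\int_{\B_{4r}(w)}|D^2(\Gamma*\one_S)|.
\]
Then $|D^2v|+r|D^3v|\le CH(w)$ on $\B_r(w)$. By Jensen's inequality and the Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GiTr}, $\|H\|_{\ell^{2d}(\Z^d)}\le C|S|^{1/(2d)}\le C\rho^{1/2}$.

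Put $\tilde v=m^{-1}\sum_{k<m}\cP^kv$. Taylor's formula, as in Lemma~\ref{lem:TV}, gives on $B_{5\rho}$
\[
(\cP-I)\tilde v=\frac{\cP^mv-v}m\le-f+C\Big(\Xi_m+\frac{\sqrt m}r\Big)H\le-f+C(\delta+\one_\cB)H.
\]
Start the walk at $w\in B_{4\rho}\setminus B_{3\rho}$, and let $\tau$ be its exit time from $B_{5\rho}$. Both $\tilde v(w)$ and $\tilde v(X_\tau)$ are averages of values of $v$ in $\B_{7\rho}\setminus\B_{2\rho}$. Optional stopping, \eqref{eq:abp} and H\"older's inequality give
\[
E^w_\omega\sum_{k<\tau}f(X_k)\le C\gamma\rho^2+C\rho\,\|\delta+\one_\cB\|_{\ell^{2d}(B_{5\rho})}\|H\|_{\ell^{2d}}\le C(\gamma+\delta^{1/(2d)})\rho^2\le C\gamma\rho^2.
\]
Now \eqref{eq:localocc} follows from Lemma~\ref{lem:occ}(c).

\medskip\noindent\textbf{Step 2.} We may assume that $A$ is nonempty. Let $U_0$ be the union of $A^r$ and all balls $\B_{11\rho}(y)$, $\rho\ge r$, that contain more than $\delta\rho^d$ points of $\cB$. By Vitali's covering lemma, $|U_0|\le|A^r|+C\#\cB/\delta$.

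Let $U_{j+1}$ be the union of all open balls in which $U_j$ has density greater than $\gamma$. The weak maximal inequality gives $|U_j|\le V_j:=(3^d/\gamma)^j|U_0|$. If $U_j$ is thick, then $\B_{100r}(y)\subset U_{j+1}$ for each $y\in U_j$. Every ball of radius less than $r$ that meets $U_j$ lies in one of these balls, so $U_{j+1}$ is thick too. Thus the $U_j$ are thick and increasing.

Put $R_0=R$ and $R_{j+1}=R_j+(V_{j+1}/|\B_1|)^{1/d}$. There is $c_1=c_1(d)>0$ such that $R_j\le2R$ whenever $V_j\le c_1R^d$. Suppose that $V_{j+1}\le c_1R^d$. For $y\in U_j\cap\B_{R_j}(z)$ let
\[
\rho(y)=\tfrac1{10}\dist(y,\R^d\setminus U_{j+1})\ge10r.
\]
Since $\B_{10\rho(y)}(y)\subset U_{j+1}$, we have $\B_{5\rho(y)}(y)\subset U_{j+1}\cap\B_{R_{j+1}}(z)$. The ball $\B_{11\rho(y)}(y)$ is not contained in $U_{j+1}$, and $U_{j+1}\supset U_0$. Hence \eqref{eq:lowdensity} holds with $U=U_j$.

By Vitali's lemma, we can cover $U_j\cap\B_{R_j}(z)$ by balls $\B_{\rho(y_i)}(y_i)$ such that the balls $\B_{\rho(y_i)/5}(y_i)$ are disjoint. The function $\rho$ is $\frac1{10}$-Lipschitz, so the balls $\B_{5\rho(y_i)}(y_i)$ have bounded overlap. Summing \eqref{eq:localocc} gives
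\[
\mu(U_j\cap\B_{R_j}(z))\le C_1\gamma\,\mu(U_{j+1}\cap\B_{R_{j+1}}(z)).
\]

\medskip\noindent\textbf{Step 3.} Fix $\gamma$ so that $C_1\gamma\le(\gamma/3^d)^{3/4}$. If $V_0>c_1R^d$, the proposition is trivial. Otherwise let $J$ be the last index with $V_J\le c_1R^d$. Then $V_J\ge cR^d$, and Step 2 gives $\mu(A)\le(V_0/V_J)^{3/4}\mu(B_{2R}(z))$.
\end{proof}

\subsection{Localization}

Truncating the paths at a single radius would lose a logarithm in the exponent. The next lemma avoids this, because its errors are proportional to the size of the solution.

\begin{lemma}\label{lem:local}
Let $\sigma\in(1,2]$, let $t=2^K\ge2$, and let $F$ be a local field. Suppose that $[\cP^sF(y)]_\sigma\le A(t/s)^{d/4}$ for all $y$ and $1\le s\le t$. Then $\cP^tF=\sum_{j\ge1}Y_j$, where $Y_j$ has range $Cj\sqrt t$ and
\[
\Big[\max_{|y-x|\le\sqrt t}|Y_j(y)|\Big]_\sigma\le CAe^{-cj}\qquad\text{for all }x.
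\]
\end{lemma}

\begin{proof}
Put $s_k=2^{-k}t$. For $0\le k<K$, let $\mathcal A_{j,k}$ be the event that
\[
|X_i-X_{t-s_k}|\le j2^{-k/4}\sqrt t\qquad\text{for }t-s_k\le i\le t-s_{k+1}.
\]
By \eqref{eq:azuma}, it fails with probability at most $C\exp(-cj^22^{k/2})$. The field $F_j(y)=E^y_\omega[F(X_t);\bigcap_k\mathcal A_{j,k}]$ has range $Cj\sqrt t$ for $j\ge1$. Also $F_0=0$, and $F_j=\cP^tF$ for large $j$.

Decompose according to the first $k$ for which $\mathcal A_{j,k}$ fails. Apply the Markov property at time $t-s_{k+1}\in[t/2,t]$, and then Cauchy--Schwarz. For $|y-x|\le\sqrt t$ this gives
\[
|\cP^tF(y)-F_j(y)|\le C\sum_{k<K}\exp(-cj^22^{k/2})\big(\cM_t[(\cP^{s_{k+1}}F)^2](x)\big)^{1/2}.
\]
By \eqref{eq:Mq}, the right side has norm at most $CAe^{-cj}$ if $j\ge1$. If $j=0$, only $k=0$ occurs, and the same bound holds. Take $Y_j=F_j-F_{j-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:master}}

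Take $\sigma=3/2$. Let $t$ be the least dyadic number with $t^{-d/4}\le\ep$. Put $r=\sqrt t$, $R=\sqrt n$ and $N=(R/r)^d$. The maximum in the theorem is at most one, so we may assume that $\ep$ is small and $r$ is large. Then $N$ is comparable to $\ep^2n^{d/2}$, so we may also assume that $t\le n/2$.

Let $F=\cP^t[h\psi]$ and $F^*(x)=\max_{|y-x|\le r}|F(y)|$. Proposition~\ref{prop:lip} with $W\equiv\ep$ shows that Lemma~\ref{lem:local} applies to $h\psi$ with $A=C\ep$. So $F^*\le\sum_jY_j^*$, where $Y_j^*\ge0$ has range $Cjr$ and $[Y_j^*(x)]_{3/2}\le C\ep e^{-cj}$.

Let $z$ range over $(R/\sqrt d)\Z^d$, and put $\Lambda_z=1+|z|/R$. Apply Lemma~\ref{lem:norm}(c) to $(Y_j^*/(C\ep e^{-cj}))^{3/2}$, with $S=B_{2R}(z)$ and $\lambda=j\Lambda_zN$. Outside an event of probability $e^{-j\Lambda_zN}$,
\[
\sum_{x\in B_{2R}(z)}Y_j^*(x)^{3/2}\le Cj^{d+1}e^{-cj}\Lambda_z\ep^{3/2}R^d .
\]

Next let $m=\lfloor r^{1/4}\rfloor$. Since $r$ is large, $m\le\delta r$, and $\PP(\Xi_m(0)>\delta)\le m^{-3d}$ by Theorem~\ref{thm:GPT}. The field $\one_{\{\Xi_m>\delta\}}$ has range $Cm$. Apply Lemma~\ref{lem:norm}(c) to it with $\lambda=\Lambda_zN$. Outside an event of probability $e^{-\Lambda_zN}$, the set $\cB_z=\{y\in B_{2R}(z):\Xi_m(y)>\delta\}$ satisfies
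\[
\#\cB_z\le C(m^{-3d}+\Lambda_zm^dr^{-d})R^d\le C\Lambda_z\ep^{3/2}R^d.
\]
Take a union bound over $j$ and $z$, and use Minkowski's inequality in $j$. With probability at least $1-Ce^{-N}$,
\begin{equation}\label{eq:goodevent}
\sum_{x\in B_{2R}(z)}F^*(x)^{3/2}+\#\cB_z\le C\Lambda_z\ep^{3/2}R^d\qquad\text{for all }z.
\end{equation}

Assume \eqref{eq:goodevent}. For $0<\lambda\le1$ let $A_{z,\lambda}=\{y\in B_R(z):|F(y)|>\lambda\}$. We have $F^*>\lambda$ at every lattice point of $A_{z,\lambda}^r$. By Vitali's lemma and Chebyshev's inequality,
\[
|A^r_{z,\lambda}|\le C\#\{x\in B_{2R}(z):F^*(x)>\lambda\}\le C\Lambda_z(\ep/\lambda)^{3/2}R^d.
\]
Choose $x_z\in B_{10R}$ with $|x_z-z|\ge2R$. Proposition~\ref{prop:sparse} and Lemma~\ref{lem:occ}(a) give
\[
\mu_n^{x_z}(A_{z,\lambda})\le C\Lambda_ze^{-c|z|/R}\min\{1,(\ep/\lambda)^{9/8}\}.
\]
The integral of the minimum over $\lambda>0$ is $9\ep$, and $|F|\le1$. For $|y|\le R$ and $n\le s\le2n$, Lemma~\ref{lem:occ}(b) therefore gives
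\[
|\cP^s[h\psi](y)|\le\cP^{s-t}|F|(y)\le C\sum_z\mu_n^{x_z}(|F|\one_{B_R(z)})\le C\ep\sum_z\Lambda_ze^{-c|z|/R}\le C\ep.\qquad\qed
\]

We record a consequence for sums over time.

\begin{lemma}\label{lem:sum}
Let $h$ be deterministic with $|h|\le1$, and put $\mathscr M=\max_{|x|\le\sqrt n}\sum_{k<n}|\cP^k[h\psi](x)|$. For each dyadic $t_0$,
\[
\mathscr M\le t_0+Cn\|\nabla h\|_\infty+\sum_{t\text{ dyadic},\ t_0\le t\le n}t^{1-d/4}\big(C\sqrt{\log(2n/t)}+Z_t\big),\qquad [Z_t]_2\le C.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:master}, the maximum of $|\cP^s[h\psi](y)|$ over $t\le s\le2t$ and $|y-z|\le\sqrt t$ is at most $C\|\nabla h\|_\infty+t^{-d/4}Z$, where $[Z]_2\le C$. Cover $\{|x|\le\sqrt n\}$ by $C(n/t)^{d/2}$ such balls with centers $z\in\Z^d$, and use Lemma~\ref{lem:norm}(a).
\end{proof}

\section{Proofs of the results for the random walk}\label{sec:rwre}

\subsection{Ergodic averages (Theorem~\ref{thm:avg})}

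Put $S_n=\sum_{k<n}u_k$. Theorem~\ref{thm:fixed} says that $[u_k(0)]_2\le Ck^{-d/4}$. If $d\le3$, then $[S_n(0)]_2\le Cn^{1-d/4}$, which is \eqref{eq:avg}.

If $d\ge5$, we may assume $\ep n\ge4$. The terms with $k\le\ep n/4$ contribute at most $\ep n/2$. The sum of the others has $[\,\cdot\,]_2$-norm at most $C(\ep n)^{1-d/4}$. This gives \eqref{eq:avg} again.

If $d=4$, the triangle inequality loses a logarithm, and we need cancellation between scales. Let $p\ge8$ be even, and let $t_0$ be the least dyadic number with $t_0^2\ge p$. We will prove
\begin{equation}\label{eq:d4}
\|S_{n+1}(0)\|_{L^p}\le C\sqrt{p\log(2+n/\sqrt p)}.
\end{equation}
This implies \eqref{eq:avg} by Markov's inequality, with $p$ close to $c_0\ep^2n^2/\log(2+1/\ep)$ and $c_0$ small. In proving \eqref{eq:d4} we may assume $n>t_0$.

\medskip\noindent\textbf{Step 1.} We show that, for $t>t_0$,
\begin{equation}\label{eq:wsmall}
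[w_t(0)]_{2,p}\le Ct^{-1}(t_0/t)^c.
\end{equation}
Take $m=\lceil\sqrt{tt_0}\rceil$. Theorem~\ref{thm:fixed} gives
\[
\|\Xi_m(0)\|_{L^p}\le Cm^{-1}\sum_{j<m}\min\{1,\sqrt p/j\}\le C(t_0/m)^{1/2}.
\]
By Lemma~\ref{lem:TV} and \eqref{eq:Mq}, $\|\Theta_t(0)\|_{L^p}\le C(t_0/t)^c$. By Cauchy--Schwarz,
\[
|w_t|\le\Theta_t^{1/2}\Big(\big(\cP^{t-t_-}+\bP^{t-t'}\cP^{t_-}\big)[u_{t_-}^2]\Big)^{1/2}.
\]
The second factor has $[\,\cdot\,]_2$-norm at most $C/t$, by \eqref{eq:Mq}. H\"older's inequality gives \eqref{eq:wsmall}.

\medskip\noindent\textbf{Step 2.} We show that, for deterministic $g$ and dyadic $t>t_0$,
\begin{equation}\label{eq:d4avg}
[\langle g,u_{t_0}-\E u_{t_0}\rangle]_{2,p}\le C\|g\|_{\ell^2},\qquad[\langle g,w_t-\E w_t\rangle]_{2,p}\le C(t_0/t)^c\|g\|_{\ell^2}.
\end{equation}
For dyadic $t\ge2$, Lemma~\ref{lem:local} writes $u_t$ as $\sum_jY_j$, where $Y_j$ has range $Cj\sqrt t$ and $[Y_j(x)]_2\le Ct^{-1}e^{-cj}$. The first bound follows from Lemma~\ref{lem:norm}(b).

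The field $w_t=u_t-\bP^{t/2}u_{t/2}$ has a decomposition of the same kind, obtained by also splitting $\bar p_{t/2}$ into shells of width $\sqrt t$. Let $J=\log_2(t/t_0)$. The sum of the first $J$ terms has range $CJ\sqrt t$. By \eqref{eq:wsmall} and the bounds on the later terms, its $[\,\cdot\,]_{2,p}$-norm is at most $Ct^{-1}e^{-cJ}$. Apply Lemma~\ref{lem:norm}(b) to this partial sum and to each later term. This gives the second bound, with the factor $C\sum_{j\ge J}j^2e^{-cj}$.

\medskip\noindent\textbf{Step 3.} Put $g_t=\sum_{i=1}^{n-t}\bar p_i$. By \eqref{eq:expansion},
\[
\sum_{t_0<s\le n}u_s(0)=\langle g_{t_0},u_{t_0}\rangle+\sum_{t\text{ dyadic},\ t_0<t<n}\langle g_t,w_t\rangle+\sum_{t_0<s\le n}w_s(0).
\]
The expectation is bounded, by Proposition~\ref{prop:decay}, so we may center every term. The last sum is then bounded in $[\,\cdot\,]_{2,p}$ by \eqref{eq:wsmall}.

The part of $g_t$ with $i\le t$ has $\ell^1$-norm at most $t$. Its total contribution is bounded, by \eqref{eq:wsmall} and $[u_{t_0}(0)]_2\le C/t_0$. The remaining part has squared $\ell^2$-norm at most $C\sum_{t<i,i'\le n}(i+i')^{-2}\le C\log(2n/t_0)$. By \eqref{eq:d4avg}, its total contribution is at most $C\sqrt{\log(2n/t_0)}$. Finally $\sum_{s\le t_0}|u_s(0)|\le C\sqrt p$. This proves \eqref{eq:d4}.

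\medskip\noindent\textbf{Stopping times.} For a stopping time $T\le n$, the Markov property gives
\begin{equation}\label{eq:stop}
E_\omega\sum_{k<T}\psi(X_k)=S_n(0)-E_\omega S_{n-T}(X_T).
\end{equation}
For $d\ge4$, each $S_k(x)$ with $k\le n$ satisfies $\PP(|S_k(x)|>\ep n)\le C\exp(-cn^{d/2}I_d(\ep))$, by \eqref{eq:avg}. A union bound over $k\le n$ and $|x|\le n$ finishes this case.

For $d\le3$, put $\mathscr M(z)=\max_{|x-z|\le\sqrt n}\sum_{k<n}|u_k(x)|$. Lemma~\ref{lem:sum} gives $[\mathscr M(z)]_2\le Cn^{1-d/4}$. By \eqref{eq:azuma}, the absolute value of \eqref{eq:stop} is at most $C\sum_ze^{-c|z|/\sqrt n}\mathscr M(z)$, where $z$ ranges over a $\sqrt n$-net of $\Z^d$. This bound does not depend on $T$, and its $[\,\cdot\,]_2$-norm is at most $Cn^{1-d/4}$.\qed

\subsection{Lower bounds (Proposition~\ref{prop:sharp})}

Let $(\xi_x)$ be independent symmetric signs. Take $\omega(x)=(2+\xi_x)I$ and $\psi=\xi_0$. The walk is then the simple random walk, and $\Q=\PP$. The two quantities to be estimated are $\langle g,\xi\rangle$ with $g=\bar p_n$ and $g=n^{-1}\sum_{k<n}\bar p_k$.

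Montgomery-Smith \cite{MS} proved that $\PP(\langle g,\xi\rangle>cK(g,t))\ge ce^{-Ct^2}$, where $K(g,t)$ is the infimum of $\|g'\|_{\ell^1}+t\|g''\|_{\ell^2}$ over all decompositions $g=g'+g''$. If $|v|\le1$, then $\langle g,v\rangle\le K(g,\|v\|_{\ell^2})$. So
\[
\PP(\langle g,\xi\rangle>c\langle g,v\rangle)\ge c\exp(-C\|v\|_{\ell^2}^2).
\]

Let $\ep\le1$ and $\chi_t=\one_{B_{2\sqrt t}}$. By Chebyshev's inequality, $\langle\bar p_k,\chi_t\rangle\ge3/4$ for $k\le t$. At a fixed time take $v=\ep\chi_n$. For averages take
\[
v=\ep\chi_n\quad(d\le3),\qquad v=\frac1N\sum_{0\le j<N}4^{-j}\chi_{4^j\ep n}\quad(d=4),\qquad v=\chi_{\ep n}\quad(d\ge5),
\]
where $N=1+\lfloor\log_4(1/\ep)\rfloor$. In each case $|v|\le1$ and $\langle g,v\rangle\ge3\ep/4$. Moreover, $\|v\|^2_{\ell^2}$ is at most $C\ep^2n^{d/2}$ at a fixed time, and at most $C+Cn^{d/2}I_d(\ep)$ for averages. Rescaling $\ep$ finishes the proof.\qed

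\subsection{The Berry--Esseen estimate (Theorem~\ref{thm:BE})}

We use Lindeberg's telescoping argument. Its error terms are concentrated near a hyperplane, and we estimate such fields first. Write $[\,\cdot\,]=[\,\cdot\,]_\sigma$.

Fix $1\le s\le n$ and a hyperplane $\Pi$. For $1\le t\le n$ put
\[
W_t(x)=\exp\Big(\frac{|x|}{\sqrt n}-\frac{\dist(x,\Pi)}{\sqrt{t\vee s}}\Big),\qquad\vartheta_{k,t}=\min\Big\{1,\frac{k\vee s}t\Big\}.
\]
Then $W_t$ is a $(t\vee s)$-weight and is nondecreasing in $t$. Summing the Gaussian bound for $\bar p$ over slabs parallel to $\Pi$ gives
\begin{equation}\label{eq:slabkernel}
\begin{aligned}
\bP^{t-k}W_k&\le C\vartheta_{k,t}^{1/2}W_t&&(k\le t),\\
\|\bar p_{t-k}W_k\|_{\ell^2}&\le Ct^{-d/4}\vartheta_{k,t}^{1/4}W_t(0)&&(k\le t/2).
\end{aligned}
\end{equation}
Call $F=h_0+\sum_{i=1}^dh_i(a_i-\bar a_i)$ \emph{$s$-admissible} if the $h_i$ are deterministic and
\[
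s|h_0|+\sum_{i=1}^d\big(|h_i|+\sqrt s\,|\nabla h_i|\big)\le CW_s.
\]
Let $s_0$ be the largest dyadic number not exceeding $s$. Put $\alpha_d=\alpha$ if $d=2$, and $\alpha_d=0$ otherwise.

\begin{lemma}\label{lem:slab}
If $F$ is $s$-admissible and $1\le t\le n$, then
\begin{align}
[\cP^tF(x)]&\le Ct^{-1/2}W_t(x),\label{eq:slab1}\\
[\cP^tF(0)-\E\cP^tF(0)]&\le Ct^{-1/2-\alpha}s^{\alpha_d}W_t(0),\label{eq:slab2}\\
|\E\cP^tF(0)-\bP^{t-s_0}\E\cP^{s_0}F(0)|&\le Ct^{-1/2}s^{-3\alpha}\qquad\text{if }t>s.\label{eq:slab3}
\end{align}
\end{lemma}

\begin{proof}
Let $M_t=\sup_x\sqrt t\,[\cP^tF(x)]/W_t(x)$. It is finite because $|\cP^tF|\le CW_t$. Proposition~\ref{prop:lip} gives $M_t\le C$ for $t\le s$. By Lemma~\ref{lem:step} and $d\ge2$,
\begin{equation}\label{eq:slabE}
[\cE_kF(x)]\le Ck^{-1/2-3\alpha}(1+M_{k_-})W_k(x).
\end{equation}
For $t>s$ we use \eqref{eq:expansion} in the form
\[
\cP^tF=\bP^{t-s_0}\cP^{s_0}F+\sum_{k\in\cD_t,\ k>s}\bP^{t-k}\cE_kF.
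\]
By \eqref{eq:slabkernel}, the first term has norm at most $Ct^{-1/2}W_t$. The $k$th term of the sum has norm at most $Ct^{-1/2}k^{-3\alpha}(1+M_{k_-})W_t$. Now \eqref{eq:gronwall} gives \eqref{eq:slab1}. Since $W_t(0)\le1$, \eqref{eq:slab3} follows too.

For \eqref{eq:slab2} use the full expansion \eqref{eq:expansion} and \eqref{eq:slabE}. Apply Lemma~\ref{lem:average} and \eqref{eq:slabkernel} if $k\le t/2$, and the triangle inequality otherwise. The left side of \eqref{eq:slab2} is at most
\[
Ct^{-1/2}W_t(0)\sum_{k\in\cD_t}k^{-2\alpha}(k/t)^{(d-2)/4}\vartheta_{k,t}^{1/4}.
\]
If $d=2$, use $\vartheta_{k,t}^{1/4}\le(ks/t)^\alpha$. If $d\ge3$, use $(k/t)^{(d-2)/4}\le(k/t)^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
The lower bound holds because $X_n\cdot e_1$ is an integer. For the upper bound, let $\frac12<|\ell|<2$ and $b\in\R$. Put
\[
\xi(x)=b\sqrt n-\frac{x\cdot\ell}{\sqrt{\ell^T\bar a\ell}},\qquad\Pi=\{\xi=0\},\qquad f_s=\Phi(\xi/\sqrt s),
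\]
and define $F_0=e^{-\xi^2/2}$ and $F_s=s(\cP f_s-f_{s+1})$ for $s\ge1$. We have $|\one_{\{\xi\ge0\}}-f_1|\le F_0$ and $|f_{n+1}(0)-\Phi(b)|\le C/n$. Telescoping gives
\begin{equation}\label{eq:lindeberg}
|P_\omega(\xi(X_n)\ge0)-\Phi(b)|\le\frac Cn+\cP^nF_0(0)+\sum_{s=1}^n\frac1s|\cP^{n-s}F_s(0)|.
\end{equation}

\noindent\textbf{Step 1: admissibility.} We have $\partial_sf_s=\frac12\tr(\bar aD^2f_s)$, and the steps of $\bP$ are symmetric. So Taylor's formula shows that $q_s=\bP f_s-f_{s+1}$ satisfies
\begin{equation}\label{eq:qs}
|D^jq_s|\le Cs^{-2-j/2}e^{-c\xi^2/s},\qquad0\le j\le3.
\end{equation}
Thus $F_s$ is $s$-admissible, with $h_0=sq_s$ and $h_i=\frac s2\nabla_i^2f_s$. The field $F_0$ is $1$-admissible.

Let $\partial$ denote a derivative in $b$ or in a coordinate of $\ell$. Then $\partial f_s$ solves the same heat equation, and
\[
|D^j\partial f_s(x)|\le C_js^{-j/2}\,\frac{\sqrt n+|x|}{\sqrt s}\,e^{-c\xi(x)^2/s}\le C_js^{-j/2}\sqrt{n/s}\;W_s(x).
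\]
Hence $\sqrt{s/n}\,\partial F_s$ is also $s$-admissible. Likewise $n^{-1/2}\partial F_0$ is $1$-admissible.

\medskip\noindent\textbf{Step 2: expectations.} We claim that, for $s<t\le n$,
\begin{equation}\label{eq:mean}
|\E\cP^tF_s(0)|\le Ct^{-1/2}\big(s^{-3\alpha}+\sqrt{s/t}\big).
\end{equation}
By \eqref{eq:slab3}, it suffices to bound $\bP^j\E\cP^{s_0}F_s(0)$, where $j=t-s_0$. The term $h_0$ contributes at most $Cs^{-1}\sqrt{s/t}$, by \eqref{eq:slabkernel}.

By stationarity, $h\mapsto\E\cP^{s_0}[h(a_i-\bar a_i)]$ is a convolution operator, so it commutes with $\bP^j$. By Proposition~\ref{prop:lip}, the term $h_i$ therefore contributes at most
\begin{equation}\label{eq:hi}
C\big(s^{-1/2}\|\bP^jh_i\|_\infty+\|\nabla\bP^jh_i\|_\infty\big)\le C\big(s^{1/2}\|D^2\bP^jf_s\|_\infty+s\|D^3\bP^jf_s\|_\infty\big).
\end{equation}
Now $\bP^jf_s=f_{s+j}+\sum_{k=s}^{s+j-1}\bP^{s+j-1-k}q_k$, and $t\le s+j\le2t$. Also $\bP^ie^{-c\xi^2/k}\le C\sqrt{k/(k+i)}$. So \eqref{eq:qs} gives, for $l=2,3$,
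\[
\|D^l\bP^jf_s\|_\infty\le Ct^{-l/2}+C\sum_{k\ge s}k^{-2-l/2}\sqrt{k/t}\le C\big(t^{-l/2}+s^{-(l+1)/2}t^{-1/2}\big).
\]
Hence \eqref{eq:hi} is at most $C(s^{1/2}t^{-1}+s^{-1}t^{-1/2})$, which proves \eqref{eq:mean}.

Use \eqref{eq:mean} for $s<n/2$. Use \eqref{eq:slab1} for $F_0$ and for $n/2\le s<n$, and the trivial bound for $s=n$. Uniformly in $(\ell,b)$, we obtain
\begin{equation}\label{eq:meansum}
\E\cP^nF_0(0)+\sum_{s=1}^n\frac1s|\E\cP^{n-s}F_s(0)|\le Cn^{-1/2}.
\end{equation}

\noindent\textbf{Step 3: fluctuations.} For $1\le s<n$ let $Z_s(\ell,b)=\cP^{n-s}F_s(0)-\E\cP^{n-s}F_s(0)$, and put $\eta=\frac14\sqrt{s/n}$. Since $W_t(0)\le e^{-c|b|}$, Step 1 and \eqref{eq:slab2} give
\[
[Z_s(\ell,b)]+\eta[\partial Z_s(\ell,b)]\le C(n-s)^{-1/2-\alpha}s^{\alpha_d}e^{-c|b|}.
\]
On a ball of radius $\eta$ in $\R^{d+1}$, Morrey's inequality bounds $\sup|Z_s|$ by $C$ times the normalized $L^{d+2}$-norm of $|Z_s|+\eta|\nabla_{\ell,b}Z_s|$. By Minkowski's inequality, this supremum obeys the same bound in $[\,\cdot\,]$.

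For $k\in\Z$, the set $\{|\ell|=1,\ k\le b\le k+1\}$ is covered by $C(n/s)^d$ such balls. Apply Lemma~\ref{lem:norm}(a) and sum over $k$ to get
\[
\Big[\sup_{|\ell|=1,\,b\in\R}|Z_s|\Big]\le C\log(2n/s)\,(1+n-s)^{-1/2-\alpha}s^{\alpha_d}.
\]
This is trivially true for $s=n$ as well. In the same way, the supremum of $|\cP^nF_0(0)-\E\cP^nF_0(0)|$ has norm at most $Cn^{-1/2-\alpha}\log(2n)$.

Summing with the weights $1/s$ gives $Cn^{-1/2}$ if $d=2$, and $Cn^{-1/2-\alpha}\log^2(2n)$ if $d\ge3$. Together with \eqref{eq:lindeberg} and \eqref{eq:meansum}, this proves the upper bound, with $\gamma=\alpha/2$ for $d\ge3$. The almost sure statement follows from the Borel--Cantelli lemma.
\end{proof}

\section{The homogenization error for the Dirichlet problem}\label{sec:dir}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Extend $f$ and $\bar u$ to $\R^d$ with $C^{0,1}$ and $C^{2,1}$ norms at most $C$, respectively. Put $v=u-\bar u(\cdot/R)$. Then $|v|\le C/R$ on $\partial B_R$. By Taylor's formula and \eqref{eq:dirichlet}, $(\cP-I)v=R^{-2}F+O(R^{-3})$ in $B_R$, where
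\[
F(x)=f(x/R)\big(\zeta(\theta_x\omega)-E_\Q\zeta\big)-\tfrac12\sum_i\partial_{ii}\bar u(x/R)\big(a_i(x)-\bar a_i\big).
\]
This is a sum of $d+1$ fields of the form $Ch\psi$, with $\psi$ normalized, $|h|\le1$ and $|\nabla h|\le1/R$.

Let $\tau$ be the exit time from $B_R$. Since $|X_k|^2-k$ is a martingale, $E^x_\omega\tau\le(R+1)^2$. With $n=\lceil2(R+1)^2\rceil$ we therefore have $P^x_\omega(\tau>n)\le1/2$. Optional stopping, the Markov property at time $n$, and the identity behind \eqref{eq:stop} give
\[
\max_{B_R}|v|\le\frac CR+\frac2{R^2}\max_{x\in B_R}\Big|E^x_\omega\sum_{k<\tau\wedge n}F(X_k)\Big|\le\frac CR+\frac4{R^2}\max_{|x|\le\sqrt n}\sum_{k<n}|\cP^kF(x)|.
\]

We may assume $\ep\le1$, since the right side is bounded. Apply Lemma~\ref{lem:sum} to each of the $d+1$ fields, with $t_0\in[\ep n/2,\ep n]$. The deterministic terms there add up to at most $\ep n+C\sqrt n\le C\ep n$. The random term has $[\,\cdot\,]_2$-norm at most
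\[
Cn^{1-d/4}\quad(d\le3),\qquad C\log(2+1/\ep)\quad(d=4),\qquad C(\ep n)^{1-d/4}\quad(d\ge5).
\]
So it exceeds $\ep n$ with probability at most $C\exp(-cn^{d/2}J_d(\ep))$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:fixed}, the bound \eqref{eq:avg} and the rate in Theorem~\ref{thm:BE} are optimal. We do not claim optimality of the prefactor $n^{d+1}$ for stopping times, of the integrability of $\mathscr Y_n$, or of the logarithm in $J_4$. We have not treated the parabolic Dirichlet problem of \cite{GPT}. Uniform ellipticity enters through Theorem~\ref{thm:GPT} and \eqref{eq:abp}--\eqref{eq:harnack}, and our proofs do not cover degenerate environments.
\end{remark}

\end{document}
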